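\documentclass{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\ld}{\underline{d}}

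\title{Optimal Densities for the Comparison of Hecke Coefficients on $\GL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi_1,\pi_2$ be twist inequivalent cuspidal representations of $\GL(2)$ over a number field, with trivial central characters and not both dihedral. We prove that $a_v(\pi_1)<a_v(\pi_2)$ on a set of places of lower natural density at least $1/5$. This constant is optimal, and replaces the bound $0.0414$ of Chiriac and Jorza. We also find the optimal constants when twists or dihedral pairs are allowed. A single non-dihedral representation has negative coefficients with lower density at least $5/16$, which is again optimal, and at least $1/3$ if it is not solvable polyhedral. Similar bounds hold for linear combinations and in ray classes. All results are unconditional.
\end{abstract}

\maketitle

\section*{Introduction}

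The Hecke coefficients $a_v(\pi)$ of a cuspidal representation $\pi$ of $\GL(2,\A_F)$ with trivial central character are real, and their distribution is expected to be symmetric about $0$. For Hilbert modular forms of regular weight this follows from the Sato--Tate theorem \cite{BGG}. For a general $\pi$, such as a Maass form, one works instead with finitely many moments of the $a_v(\pi)$ and without the Ramanujan bound. This article asks how often, in that generality, a coefficient must be negative, and how often the coefficient of one representation must be smaller than that of another.

The two-sided version of the second question has a sharp answer. Ramakrishnan \cite{R94} proved that the coefficients of non-isomorphic representations differ on a set of lower Dirichlet density at least $1/8$. Walji \cite{W} raised this to $1/4$ for non-dihedral pairs, to $2/9$ for twist inequivalent pairs, and to $2/5$ for pairs with both properties. All four constants are attained. Related estimates appear in \cite[Theorem 3.7]{BBR}, and absolute values are compared in \cite{Ts}.

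The one-sided problem was studied for holomorphic newforms by Chiriac \cite{C}, and for general representations by Chiriac and Jorza \cite[Theorem A]{CJ}. For representations that are not solvable polyhedral, they showed that $\{v\mid a_v(\pi_1)<0\}$ has upper Dirichlet density at least $0.1118$, and that $\{v\mid a_v(\pi_1)<a_v(\pi_2)\}$ has upper Dirichlet density at least $0.0414$. (The second constant is computed there for twist inequivalent pairs.) Our main result improves both constants, bounds the lower natural density, and covers representations of every type.

\begin{theoremletter}\label{TA}
Let $F$ be a number field and let $\pi_1,\pi_2$ be cuspidal representations of $\GL(2,\A_F)$ with trivial central characters. The places satisfying the inequality at the head of a column have lower natural density at least the number shown.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc}
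 & $a_v(\pi_1)<0$ & $a_v(\pi_1)<a_v(\pi_2)$ & $a_v(\pi_1)<a_v(\pi_2)$\\
hypothesis on $\pi_1$ & & if $\pi_2\not\simeq\pi_1$ & if $\pi_2$ is not a twist of $\pi_1$\\
\hline
none & $\mathbf{1/8}$ & $\mathbf{1/16}$ & $\mathbf{1/9}$\\
not dihedral & $\mathbf{5/16}$ & $\mathbf{1/8}$ & $\mathbf{1/5}$\\
not solvable polyhedral & $1/3$ & $1/6$ & $\mathbf{1/5}$
\end{tabular}
\end{center}
The same bounds hold for the reversed inequalities. Each of the seven constants in bold is attained for a suitable choice of $F,\pi_1,\pi_2$.
\end{theoremletter}

Thus each of the four sharp bounds of Ramakrishnan and Walji splits evenly between the two signs. We do not determine the optimal values of the two remaining entries. Icosahedral representations show that they are at most $3/8$ and $3/16$, and we expect these to be the true values. Remark \ref{r:limit} explains why the moments used here cannot give more than $1/3$ and $1/6$.

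The argument of \cite{CJ} truncates the large coefficients and estimates the resulting errors. We avoid truncation by bounding the indicator function of a half-line from below by a polynomial, on the whole real line. The use of auxiliary polynomials for Hecke coefficients goes back to Serre \cite[Appendix]{S94}; see also \cite{KLSW,KSW}. The polynomials we need are the classical ones of Chebyshev, Markov and Stieltjes. The fourth moment of $a_v(\pi_1)-a_v(\pi_2)$ is the one studied in \cite{W}, and our extremal examples are versions, with trivial determinant, of examples of Serre and Walji described there.

Our second result identifies the pairs in the last row that attain $1/5$, and separates them from all others.

\begin{theoremletter}\label{TB}
Let $\pi_1,\pi_2$ be twist inequivalent cuspidal representations of $\GL(2,\A_F)$ with trivial central characters, neither of them solvable polyhedral. If $\Sym^3\pi_1\simeq\Sym^3\pi_2$, then $\{v\mid a_v(\pi_1)<a_v(\pi_2)\}$ has natural density exactly $1/5$. Otherwise its lower natural density is at least $36/155=0.2322\ldots$.
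\end{theoremletter}

The icosahedral behaviour of pairs with the same symmetric cube was investigated by Ramakrishnan \cite{R11,R15}; see also Booker \cite{Bo}. The main point of Theorem \ref{TB} is its second assertion.

The method also applies to linear combinations, to congruence conditions and to nontrivial central characters.

\begin{theoremletter}\label{TC}
Let $\pi_1,\ldots,\pi_r$ be pairwise twist inequivalent cuspidal representations of $\GL(2,\A_F)$, none solvable polyhedral, whose central characters $\omega_i$ are narrow ray class characters modulo $\mathfrak m$. Let $\CC$ be the set of places in a narrow ray class modulo $\mathfrak m$. Choose a square root $\zeta_i$ of the value of $\omega_i$ on $\CC$, and put $x_i(v)=a_v(\pi_i)/\zeta_i\in\R$. In terms of lower natural density relative to $\CC$:
\begin{enumerate}
\item for real $\lambda_1,\ldots,\lambda_r$, not all zero, $\sum\lambda_ix_i<0$ with density at least $r/(6r-2)>1/6$;
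\item each of $x_1<0$ and $x_1>0$ holds with density at least $1/3$, and each of $x_1<-1$ and $x_1>1$ holds with density at least $1/12$.
\end{enumerate}
\end{theoremletter}

For comparison, the bound for linear combinations in \cite{CJ} is $O(1/r)$ when the $\lambda_i$ are equal, and the relative density obtained there for negative coefficients at primes $p\equiv1\pmod 8$ is $0.0625$. Part (2) also gives $|a_v(\pi_1)|>1$ with lower density at least $1/6$. The earlier bounds were $0.001355$ in \cite[Theorem B]{CJ} and, for Maass forms of level one, $0.0714$ in the recent work of Kumari, Sali and Walji \cite[Remark 1.4]{KSW}.

In \S\ref{s:aut} we collect the automorphic input and turn it into orthogonality relations. In \S\ref{s:main} we prove the moment inequality and deduce Theorem \ref{TC}, together with the cases of Theorem \ref{TA} considered in \cite{CJ}. The remaining bounds of Theorem \ref{TA} are proved in \S\ref{s:solv}, and Theorem \ref{TB} in \S\ref{s:gap}. The examples showing optimality are in \S\ref{s:ex}.

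\section*{Notations}

Cuspidal representations are unitary. The letter $v$ denotes a finite place of $F$, of norm $q_v$, outside a finite set $S$ containing the ramified places of all representations under discussion. We write $a_{v,k}(\Pi)$ for the sum of the $k$-th powers of the Satake parameters of $\Pi_v$, and $a_v(\Pi)=a_{v,1}(\Pi)$. For a Hecke character $\chi$ we write $\chi(v)=a_v(\chi)$.

Let $\CC$ be a set of places of positive natural density. We denote by $\E_{\CC,X}[f]$ the average of $f(v)$ over $v\in\CC$ with $q_v\le X$, and by $\E_\CC[f]$ its limit as $X\to\infty$, if it exists. The numbers $\E_\CC[f^k]$, $k\ge1$, are the \emph{moments} of $f$ on $\CC$. For a property $P$ of places we put $\ld_\CC(P)=\liminf_X\E_{\CC,X}[\mathbf 1_P]$. We omit $\CC$ when it consists of all places. A lower bound for $\ld$ is also a lower bound for the lower and upper Dirichlet densities.

The polynomials $U_k$ are defined by $U_k(\alpha+\alpha^{-1})=\alpha^k+\alpha^{k-2}+\cdots+\alpha^{-k}$. They are monic and satisfy
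\[U_aU_b=U_{a+b}+U_{a+b-2}+\cdots+U_{|a-b|}.\]
They are orthonormal for the Sato--Tate measure, whose first eight moments are $0,1,0,2,0,5,0,14$.

\section{Automorphic lifts and orthogonality}\label{s:aut}

A \emph{self-twist} of a representation $\Pi$ of $\GL(n,\A_F)$ is a Hecke character $\chi\ne1$ with $\Pi\otimes\chi\simeq\Pi$. Comparing central characters gives $\chi^n=1$. Let $\pi,\pi'$ be cuspidal representations of $\GL(2,\A_F)$, and write $\Ad\pi=\Sym^2\pi\otimes\omega_\pi^{-1}$. We use the following results.

\begin{enumerate}
\item[(F1)] For $k\le4$, $\Sym^k\pi$ is an isobaric sum of cuspidal representations \cite{GJ,KS1,K}. One calls $\pi$ \emph{dihedral}, \emph{tetrahedral} or \emph{octahedral} if the least $k\geq1$ for which $\Sym^k\pi$ has a self-twist is $1$, $2$ or $3$, and \emph{solvable polyhedral} in any of these cases. For $2\le k\le4$, $\Sym^k\pi$ is cuspidal if and only if no $\Sym^j\pi$ with $j<k$ has a self-twist \cite{GJ,KS1,KS2}. If $\pi$ is tetrahedral and $\omega_\pi=1$, then $\Sym^3\pi\simeq(\pi\otimes\nu)\boxplus(\pi\otimes\nu^2)$ for a cubic character $\nu$ \cite[Theorem 2.2.2]{KS2}.

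\item[(F2)] We have $\Ad\pi\simeq\Ad\pi'$ if and only if $\pi$ and $\pi'$ are twist equivalent. If they are non-dihedral and twist inequivalent, then $\pi\boxtimes\pi'$ is cuspidal on $\GL(4)$ \cite{R00}. If $\pi$ is non-dihedral and $\sigma$ is cuspidal on $\GL(3)$ and not a twist of $\Ad\pi$, then $\pi\boxtimes\sigma$ is cuspidal on $\GL(6)$ \cite{KS1,RW}.

\item[(F3)] Let $K/F$ be cyclic of prime degree $\ell$, cut out by $\eta$, and let $\Pi$ be cuspidal on $\GL(n)$. If $\eta$ is not a self-twist of $\Pi$, the base change $\Pi_K$ is cuspidal. Otherwise $\Pi$ is automorphically induced from $K$, and $\Pi_K$ is a sum of $\ell$ distinct conjugate cuspidal representations of $\GL(n/\ell)$ \cite[Chapter 3]{AC}.

\item[(F4)] The Satake parameters of $\pi_v$ have absolute value at most $q_v^{7/64}\le q_v^{1/9}$ \cite{BB}.

\item[(F5)] For cuspidal $\Pi,\Pi'$, the Euler product $L^S(s,\Pi\times\Pi'^\vee)$ converges absolutely for $\operatorname{Re}s>1$. It continues meromorphically, with no zero on $\operatorname{Re}s=1$. Its only poles on that line are simple, and occur at the points $1+it$ for which $\Pi'\simeq\Pi\otimes|\cdot|^{it}$. An isobaric representation is determined by almost all of its Satake parameters \cite{JS,S81}.
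\end{enumerate}

\begin{lemma}\label{l:twists}
Let $\pi_1,\ldots,\pi_r$ be pairwise twist inequivalent non-dihedral cuspidal representations of $\GL(2,\A_F)$.
\begin{enumerate}
\item The representations $1$, $\pi_i$, $\Ad\pi_i$ and $\pi_i\boxtimes\pi_j$ $(i<j)$ are cuspidal and pairwise twist inequivalent.
\item If no $\pi_i$ is solvable polyhedral, then none of these representations, and no $\Sym^3\pi_i$ or $\Sym^4\pi_i$, has a self-twist.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Cuspidality is contained in (F1) and (F2). Suppose $\Ad\pi_i\otimes\psi\simeq\Ad\pi_k$. Central characters give $\psi^3=1$, and duality gives $\Ad\pi_i\otimes\psi^{-1}\simeq\Ad\pi_k$. So $\Ad\pi_i$ is fixed by $\psi^2$, hence by $\psi=\psi^4$. Thus $\Ad\pi_i\simeq\Ad\pi_k$, and $i=k$.

The exterior squares of the Satake classes of $\pi_i\boxtimes\pi_j$ are the Satake classes of a twist of $\Ad\pi_i\boxplus\Ad\pi_j$. By (F5) and the previous paragraph, the twist class of $\pi_i\boxtimes\pi_j$ determines $\{i,j\}$.

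(2): For $\Sym^k\pi_i$ with $k\le3$ this is the definition. If $\Pi=\pi_i\boxtimes\pi_j$ and $\chi\ne1$ has finite order, then
\[L^S(s,\Pi\times\Pi^\vee\otimes\chi)=L^S(s,\chi)\,L^S(s,\Ad\pi_i\otimes\chi)\,L^S(s,\Ad\pi_j\otimes\chi)\,L^S(s,\Ad\pi_i\times\Ad\pi_j\otimes\chi)\]
is regular at $s=1$ by (1). So $\chi$ is not a self-twist of $\Pi$.

Finally, let $\pi=\pi_i$. A self-twist of $\Sym^4\pi$ cuts out a cyclic quintic field $K$. By (F3), $\Sym^k\pi_K$ is cuspidal for $k\le3$, while $\Sym^4\pi_K\otimes\omega_{\pi_K}^{-2}$ is a sum of five characters $\mu_1,\ldots,\mu_5$. Hence
\[L^S(s,\Ad\pi_K\times\Ad\pi_K\otimes\mu_1^{-1})=L^S(s,\mu_1^{-1})\,L^S(s,\Ad\pi_K\otimes\mu_1^{-1})\prod_{j=1}^5L^S(s,\mu_j\mu_1^{-1}).\]
The right side has a pole at $s=1$, of order at least two if $\mu_1=1$. By (F5), $\mu_1$ is therefore a self-twist of $\Ad\pi_K$. This contradicts the cuspidality of $\Sym^3\pi_K$.
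\end{proof}

Fix finitely many cuspidal representations $\pi_i$ of $\GL(2,\A_F)$, and let $\beta_v\ge1$ be the largest absolute value of their Satake parameters at $v$. We need the following standard form of the prime number theorem. All representations to which we apply it visibly satisfy its hypotheses.

\begin{proposition}\label{p:pnt}
Let $\Pi,\Pi'$ be cuspidal representations whose central characters are trivial on the diagonal archimedean subgroup $\R_{>0}\subset\A_F^\times$, and whose Satake parameters have absolute value at most $\beta_v^4$. Then $\E[a_v(\Pi)\overline{a_v(\Pi')}]=\delta$, where $\delta=1$ if $\Pi\simeq\Pi'$ and $\delta=0$ otherwise.
\end{proposition}

\begin{proof}
By the condition on central characters, $\Pi'\simeq\Pi\otimes|\cdot|^{it}$ forces $t=0$. So (F5) and the Wiener--Ikehara theorem give
\begin{equation}\label{eq:psi}
\sum_{q_v^k\le X}a_{v,k}(\Pi)\overline{a_{v,k}(\Pi')}\log q_v=\delta X+o(X).
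\end{equation}
Here one first treats $\Pi=\Pi'$, where the terms are nonnegative and the formula holds for every cuspidal $\Pi$. In general the terms are dominated by the sum of those for $(\Pi,\Pi)$ and $(\Pi',\Pi')$, so the version of the theorem for complex coefficients applies.

We have $\beta_v^4\ll1+\sum_i|a_v(\Sym^4\pi_i)|$. The diagonal case of \eqref{eq:psi}, for the constituents of the $\Sym^4\pi_i$, therefore gives $\sum_{q_v\le Y}\beta_v^8\ll Y$. By (F4), the terms of \eqref{eq:psi} with a given $k\ge2$ contribute
\[\ll\log X\sum_{q_v\le X^{1/k}}q_v^{8(k-1)/9}\beta_v^8\ll X^{(8k+1)/(9k)}\log X\le X^{17/18}\log X.\]
Only $O(\log X)$ values of $k$ occur, so these terms may be discarded. Partial summation and the prime ideal theorem finish the proof.
\end{proof}

Let $H$ be a finite group of Hecke characters. An \emph{$H$-class} is a set
\[\CC=\{v\mid\chi(v)=\chi(c)\text{ for all }\chi\in H\},\qquad c\in\A_F^\times.\]
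Its indicator function is $|H|^{-1}\sum_{\chi\in H}\overline{\chi(c)}\chi(v)$. So $\CC$ has density $1/|H|$, and for $\Pi,\Pi'$ as in Proposition \ref{p:pnt},
\begin{equation}\label{eq:orth}
\E_\CC\bigl[a_v(\Pi)\overline{a_v(\Pi')}\bigr]=\sum_{\chi\in H,\ \Pi\otimes\chi\simeq\Pi'}\overline{\chi(c)}.
\end{equation}

\section{Signs of linear combinations of Hecke coefficients}\label{s:main}

We start with the Chebyshev--Markov--Stieltjes inequality (cf.\ \cite[\S3.41]{Sz}). We include the proof, since in \S\ref{s:gap} only an upper bound for the highest moment will be available.

\begin{lemma}\label{l:cms}
Let $z$ be a real function on $\CC$, and let $t_0<\cdots<t_n$ and $w_0,\ldots,w_n$ be real numbers such that
\[\E_\CC[z^k]=\sum_jw_jt_j^k\quad(0\le k<2n),\qquad\limsup_{X\to\infty}\E_{\CC,X}[z^{2n}]\le\sum_jw_jt_j^{2n}.\]
Then $\ld_\CC(z<t_l)\ge w_0+\cdots+w_{l-1}$ for $1\le l\le n$.
\end{lemma}

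\begin{proof}
By Hermite interpolation there is a polynomial $R$ of degree at most $2n$ with
\[R(t_j)=1\quad(j<l),\qquad R(t_j)=0\quad(j\ge l),\qquad R'(t_j)=0\quad(j\ne l).\]
Rolle's theorem gives a further zero of $R'$ in each of the $n-1$ intervals $(t_{j-1},t_j)$ with $j\ne l$. As $R$ is not constant, these $2n-1$ zeros are simple, there are no others, and $\deg R=2n$.

Since $R$ falls from $1$ to $0$ on $[t_{l-1},t_l]$, we have $R'<0$ on $(t_{l-1},t_l]$. The sign of $R'$ changes at each of its zeros, so the local maxima of $R$ are exactly the $t_j$ with $j\ne l$, and $R$ is increasing to the left of $t_0$ and decreasing to the right of $t_n$. Hence $R\le\mathbf 1_{(-\infty,t_l)}$ on all of $\R$, and the leading coefficient of $R$ is negative. It follows that
\[\ld_\CC(z<t_l)\ge\liminf_{X\to\infty}\E_{\CC,X}[R(z)]\ge\sum_jw_jR(t_j)=w_0+\cdots+w_{l-1}.\qedhere\]
\end{proof}

\begin{lemma}\label{l:moments}
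Let $z$ be a real function on $\CC$.
\begin{enumerate}
\item If its first four moments are $0,m_2,0,m_4$ with $m_2>0$, then $\ld_\CC(z<0)\ge m_2^2/(2m_4)$.
\item If its first eight moments are those of the Sato--Tate measure, then $\ld_\CC(z<0)\ge1/3$ and $\ld_\CC(z<-1)\ge1/12$.
\end{enumerate}
In both cases the same bounds hold for $-z$.
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{l:cms} with weight $m_2^2/(2m_4)$ at each of $\pm\sqrt{m_4/m_2}$ and the remaining mass at $0$. For (2), use the nodes and weights
\begin{equation}\label{eq:gauss}
(t_j)=(-\sqrt3,-1,0,1,\sqrt3),\qquad(w_j)=(\tfrac1{12},\tfrac14,\tfrac13,\tfrac14,\tfrac1{12}).
\end{equation}
The odd moments of this measure vanish. Its $2k$-th moment is $\frac12+\frac{3^k}6$, which equals $1,2,5,14$ for $k=1,2,3,4$. The hypotheses are unchanged by $z\mapsto-z$.
\end{proof}

We can now prove the main result of this section. Theorem \ref{TC} is the case where $H$ is the group of narrow ray class characters modulo $\mathfrak m$.

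\begin{theorem}\label{t:linear}
Let $\pi_1,\ldots,\pi_r$ be pairwise twist inequivalent non-dihedral cuspidal representations of $\GL(2,\A_F)$, and let $H$ be a finite group of Hecke characters containing their central characters $\omega_i$. Assume that $H$ is trivial or that no $\pi_i$ is solvable polyhedral. Let $\CC$ be an $H$-class, let $\zeta_i^2$ be the value of $\omega_i$ on $\CC$, and put $x_i=a_v(\pi_i)/\zeta_i$.
\begin{enumerate}
\item Let $\lambda_1,\ldots,\lambda_r$ be real and not all zero, and put $A=\sum\lambda_i^2$ and $B=\sum\lambda_i^4$. Then $z=\sum\lambda_ix_i$ has first four moments $0,A,0,3A^2-B$ on $\CC$, and
\[\ld_\CC(z<0)\ge\frac{A^2}{6A^2-2B}\ge\frac r{6r-2}.\]
\item If $\pi_1$ is not solvable polyhedral, then $\ld_\CC(\pm x_1<0)\ge1/3$ and $\ld_\CC(\pm x_1<-1)\ge1/12$ for either sign.
\end{enumerate}
\end{theorem}

\begin{proof}
The $x_i$ are real because $\overline{a_v(\pi_i)}=a_v(\pi_i)/\omega_i(v)$. On $\CC$ we have
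\[U_k(x_i)=\zeta_i^{-k}a_v(\Sym^k\pi_i),\qquad x_ix_j=(\zeta_i\zeta_j)^{-1}a_v(\pi_i\boxtimes\pi_j).\]

(1): By Lemma \ref{l:twists} and \eqref{eq:orth}, the functions $1$, $x_i$, $U_2(x_i)$ and $x_ix_j$ $(i<j)$ are orthonormal for $\E_\CC$. In terms of them,
\[z^2=A+\sum_i\lambda_i^2U_2(x_i)+2\sum_{i<j}\lambda_i\lambda_jx_ix_j.\]
Thus $\E_\CC[z]=\E_\CC[z\cdot z^2]=0$, $\E_\CC[z^2]=A$, and
\[\E_\CC[z^4]=A^2+B+4\sum_{i<j}\lambda_i^2\lambda_j^2=3A^2-B.\]
Apply Lemma \ref{l:moments}(1), and note that $B\ge A^2/r$.

(2): The representations $\Sym^k\pi_1$, $0\le k\le4$, are cuspidal, have different degrees, and have no self-twists. So $U_0(x_1),\ldots,U_4(x_1)$ are orthonormal for $\E_\CC$. The products $U_aU_b$ with $a,b\le4$ span the polynomials of degree at most $8$, so Lemma \ref{l:moments}(2) applies.
\end{proof}

\emph{From now on, $\pi$, $\pi_1$ and $\pi_2$ are cuspidal representations of $\GL(2,\A_F)$ with trivial central characters.} For a pair $\pi_1,\pi_2$ we write
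\[x=a_v(\pi_1),\qquad y=a_v(\pi_2),\qquad z=x-y.\]
If $\pi_2\simeq\pi_1\otimes\chi$ and $\pi_2\not\simeq\pi_1$, then $\chi$ has order two, and
\begin{equation}\label{eq:twist}
\{\pm z<0\}=\{\chi(v)=-1\}\cap\{\pm x<0\}.
\end{equation}

\begin{corollary}\label{c:main}
If $\pi_1,\pi_2$ are non-dihedral and twist inequivalent, then $\ld(\pm z<0)\ge1/5$. If $\pi_1$ is not solvable polyhedral, then $\ld(\pm x<0)\ge1/3$, and $\ld(\pm z<0)\ge1/6$ for every twist $\pi_2\not\simeq\pi_1$ of $\pi_1$.
\end{corollary}

\begin{proof}
The first two bounds are Theorem \ref{t:linear} with $H$ trivial. For the third, use \eqref{eq:twist} and Theorem \ref{t:linear}(2) with $r=1$ and $H=\{1,\chi\}$.
\end{proof}

\section{Comparing Hecke coefficients of solvable polyhedral representations}\label{s:solv}

In this section $H$ is a finite group of characters of order at most two. If $\pi$ is non-dihedral, then $1$, $\pi$ and $\Ad\pi$ are cuspidal and have no self-twist in $H$. So \eqref{eq:orth} shows that
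\begin{equation}\label{eq:four}
\text{$a_v(\pi)$ has first four moments $0,1,0,2$ on every $H$-class.}
\end{equation}

\begin{proposition}\label{p:tetoct}
Let $\CC$ be an $H$-class. If $\pi$ is tetrahedral, then each sign of $a_v(\pi)$ occurs with density exactly $3/8$ relative to $\CC$. If $\pi$ is octahedral and $H$ contains a quadratic self-twist $\eta$ of $\Sym^3\pi$, then this density is $3/8$ when $\eta=1$ on $\CC$, and $1/4$ when $\eta=-1$ on $\CC$.
\end{proposition}

\begin{proof}
Put $x=a_v(\pi)$. In the tetrahedral case (F1) gives $x^3-2x=x(\nu(v)+\nu(v)^2)$, so $x\in\{-2,-1,0,1,2\}$. Every function on these five points is a polynomial of degree at most four. Hence \eqref{eq:four} determines the distribution of $x$, and the five values have densities $\frac1{24},\frac13,\frac14,\frac13,\frac1{24}$. Each sign has density $3/8$.

In the octahedral case let $K$ be the field cut out by $\eta$. By (F3), $\pi_K$ and $\Sym^2\pi_K$ are cuspidal and $\Sym^3\pi_K$ is not, so $\pi_K$ is tetrahedral. Thus $x\in\{0,\pm1,\pm2\}$ when $\eta(v)=1$, and we conclude as before. When $\eta(v)=-1$ we have $a_v(\Sym^3\pi)=0$, so $x\in\{0,\pm\sqrt2\}$. By \eqref{eq:four}, each nonzero value then has density $1/4$.
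\end{proof}

Suppose next that $\pi$ is dihedral, with a self-twist $\eta$ cutting out the quadratic field $K$, and let $\tau$ generate $\Gal(K/F)$. Then $\pi=\Ind_K^F\chi$ with $\chi\ne\chi^\tau$. Triviality of the central character means that $\chi|_{\A_F^\times}=\eta$. Consequently $\chi^\tau=\chi^{-1}$, the character $\chi$ is trivial on $\R_{>0}$, and $\chi^k\ne1$ for $k=1,2,3$. We have $a_v(\pi)=0$ for inert $v$, and $a_v(\pi)=\chi(w)+\chi(w)^{-1}$ if $v$ splits and $w\mid v$.

All but $O(\sqrt X)$ of the places of $K$ of norm at most $X$ lie over split places of $F$, with two over each. Densities relative to the split places may therefore be computed over $K$.

\begin{proposition}\label{p:mixed}
If $\pi_1$ is non-dihedral and $\pi_2$ is dihedral, then $\ld(\pm z<0)\ge5/22$.
\end{proposition}

\begin{proof}
Write $\pi_2=\Ind_K^F\chi$. On the inert places $z=x$, so each sign has relative lower density at least $1/4$, by \eqref{eq:four} and Lemma \ref{l:moments}(1).

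For the split places we work over $K$, where $\pi_1$ and $\Ad\pi_1$ remain cuspidal. By Proposition \ref{p:pnt}, the functions $x\chi^k$, $U_2(x)\chi^k$ and $xU_2(x)\chi^k$ have mean zero for every integer $k$. Hence $\E[x^iy^j]=\E[x^i]\E[y^j]$ for $i+j\le4$. The first four moments of $x$ are $0,1,0,2$. Those of $y=\chi+\chi^{-1}$ are $0,2,0,m$, where $m=8$ if $\chi^4=1$ and $m=6$ otherwise. So $z$ has moments $0,3,0,14+m$, and each sign has relative lower density at least $9/44$. Finally, $\frac12(\frac14+\frac9{44})=\frac5{22}$.
\end{proof}

The first two bounds in the next proposition are instances of the argument for bounded coefficients in \cite{KLSW,C,CJ}.

\begin{proposition}\label{p:dihedral}
Let $\pi_1,\pi_2$ be dihedral. Then $\ld(\pm x<0)\ge1/8$. If $\pi_1\not\simeq\pi_2$, then $\ld(\pm z<0)\ge1/16$. If they are twist inequivalent, then $\ld(\pm z<0)\ge1/9$.
\end{proposition}

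\begin{proof}
If $|f|\le b$, then $f(f-b)\le2b^2\mathbf 1_{f<0}$. So for such an $f$ with mean zero on $\CC$,
\begin{equation}\label{eq:bounded}
\ld_\CC(f<0)\ge\E_\CC[f^2]/(2b^2).
\end{equation}
The first two bounds follow from $|x|\le2$, $\E[x^2]=1$ and $|z|\le4$, $\E[z^2]=2$.

For the third, suppose first that $\pi_1$ and $\pi_2$ have no common self-twist. Choose a self-twist $\eta_i$ of $\pi_i$, and let $H=\langle\eta_1,\eta_2\rangle$, a group of order four. The stabilizer of $\pi_1$ in $H$ is $\{1,\eta_1\}$. On the class $\eta_1=1$, $\eta_2=-1$ we have $z=x$, and $x$ has first two moments $0,2$ by \eqref{eq:orth}. By \eqref{eq:bounded}, each sign has relative lower density at least $1/4$ there. The class $\eta_1=-1$, $\eta_2=1$ is treated in the same way. Together they give $\ld(\pm z<0)\ge1/8$.

Otherwise $\pi_i=\Ind_K^F\chi_i$ with the same $K$. Let $T$ be the closure of the image of $(\chi_1,\chi_2)$ in $U(1)^2$. By Proposition \ref{p:pnt} over $K$ and Weyl's criterion, the points $(\chi_1(w),\chi_2(w))$ are equidistributed for the Haar probability measure of $T$. The function $z=t_1+t_1^{-1}-t_2-t_2^{-1}$ on $T$ vanishes exactly on the union of the subgroups $T_\pm=\{t_1t_2^{\pm1}=1\}$. Each of these is open or has measure zero, so the sets $\{z<0\}$ and $\{z>0\}$ have boundaries of measure zero. The two sets have equal measure, because $T$ contains $(-1,-1)$, the image of an idele of $F$ on which $\eta=-1$.

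If $\psi=\chi_1\chi_2^{\pm1}$ had order at most two, then $\psi^\tau=\psi^{-1}=\psi$. Then $\psi$ would factor through the norm to $F$, and $\pi_1$ would be a twist of $\pi_2$. So $T_\pm$ has measure $p_\pm\le1/3$. The subgroup $T_+\cap T_-$ has measure at least $p_+p_-$, and hence $z\ne0$ on a set of measure at least $(1-p_+)(1-p_-)\ge4/9$. Each sign thus has density at least $2/9$ among the split places, which gives $1/9$.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{TA}]
Consider the first column. Each sign has lower density at least $1/3$ if $\pi_1$ is not solvable polyhedral (Corollary \ref{c:main}). It has density $3/8$ if $\pi_1$ is tetrahedral, and $\frac12(\frac38+\frac14)=\frac5{16}$ if $\pi_1$ is octahedral (Proposition \ref{p:tetoct}). It has lower density at least $1/8$ if $\pi_1$ is dihedral (Proposition \ref{p:dihedral}).

For twist inequivalent pairs we have the bounds $1/5$, $5/22$ and $1/9$ according as none, one or both of the representations are dihedral. Since $5/22>1/5$, this proves the third column.

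It remains to prove the second column when $\pi_2=\pi_1\otimes\chi$. If $\pi_1$ is not solvable polyhedral we have the bound $1/6$, and if it is dihedral we have $1/16$. Otherwise we use \eqref{eq:twist} and Proposition \ref{p:tetoct}. The density is $3/16$ for tetrahedral $\pi_1$. For octahedral $\pi_1$ it is $1/8$ if $\chi=\eta$ and $5/32$ if $\chi\ne\eta$.
\end{proof}

\section{The extremal pairs}\label{s:gap}

In this section $\pi_1,\pi_2$ are as in Theorem \ref{TB}. By Theorem \ref{t:linear}, the first four moments of $z$ are $0,2,0,10$. Put $e_{ij}=U_i(x)U_j(y)$.

\begin{lemma}\label{l:seven}
If $\Sym^3\pi_1\not\simeq\Sym^3\pi_2$, then $\E[e_{ij}]=0$ for $0<i+j\le7$. Thus the mixed moments of $x,y$ of degree at most seven are those of two independent Sato--Tate variables.
\end{lemma}

\begin{proof}
For $i,j\le4$ this is Proposition \ref{p:pnt}, since $\Sym^k\pi_1\not\simeq\Sym^k\pi_2$ for $k=1,2,3$. For $ij=0$ it was shown in the proof of Theorem \ref{t:linear}(2). By symmetry only $e_{51}$, $e_{61}$ and $e_{52}$ remain. By (F2) and Lemma \ref{l:twists}, the functions $e_{11},e_{21},e_{12}$ are the coefficients of cuspidal representations of degrees $4,6,6$. They are therefore orthogonal to $e_{40}=a_v(\Sym^4\pi_1)$. Now use
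\[e_{40}e_{11}=e_{51}+e_{31},\qquad e_{40}e_{21}=e_{61}+e_{41}+e_{21},\qquad e_{40}e_{12}=e_{52}+e_{32}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
\emph{Case 1: $\Sym^3\pi_1\simeq\Sym^3\pi_2$.} Comparing Satake parameters gives $\{x,x^3-3x\}=\{y,y^3-3y\}$. If $x\ne y$, then $y=x^3-3x$ and $x=y^3-3y$. Subtracting and adding these equations gives
\[x^2+xy+y^2=2,\qquad(x+y)(x^2-xy+y^2-4)=0.\]
So either $y=-x$ and $z^2=8$, or $xy=-1$ and $z^2=5$. Hence $z^2\in\{0,5,8\}$ at every $v$. Since $\E[z^2(z^2-5)]=0$, the value $8$ occurs with density zero. The equations $\E[z]=0$ and $\E[z^2]=2$ now show that $z$ takes each of the values $\pm\sqrt5$ with density $1/5$.

\smallskip
\emph{Case 2: $\Sym^3\pi_1\not\simeq\Sym^3\pi_2$ and $\Sym^4\pi_1\simeq\Sym^4\pi_2$.} Put $p=x^2-2$ and $p'=y^2-2$. Comparing Satake parameters gives $\{p,p^2-2\}=\{p',p'^2-2\}$. On the set $\mathcal T$ of places where $p\ne p'$, this forces $p+p'=pp'=-1$, that is, $x^2+y^2=3$ and $x^2y^2=1$. Therefore $(x^2-y^2)^2=5\cdot\mathbf 1_{\mathcal T}$, and $z\in\{\pm1,\pm\sqrt5\}$ on $\mathcal T$. Lemma \ref{l:seven} gives
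\[\E[\mathbf 1_{\mathcal T}z^k]=\tfrac15\E[(x^2-y^2)^2z^k]=\tfrac25,\ 0,\ \tfrac65,\ 0\qquad(k=0,1,2,3).\]
So each of these four values is taken on a subset of $\mathcal T$ of density $1/10$. It follows that $z'=z(1-\mathbf 1_{\mathcal T})$ has first four moments $0,\frac45,0,\frac{24}5$, and Lemma \ref{l:moments}(1) gives $\ld(z'<0)\ge1/15$. Altogether,
\[\ld(z<0)\ge\tfrac15+\tfrac1{15}=\tfrac4{15}>\tfrac{36}{155}.\]

\smallskip
\emph{Case 3: $\Sym^k\pi_1\not\simeq\Sym^k\pi_2$ for $k=3,4$.} By Lemma \ref{l:seven}, the first seven moments of $z$ are $0,2,0,10,0,70,0$. We bound the eighth. Write $f\equiv g$ when $\E[f-g]=0$. In addition to Lemma \ref{l:seven} we have $e_{80}\equiv e_{08}\equiv e_{44}\equiv0$. Put
\[f=e_{40}+e_{04},\qquad g=e_{31}+e_{13},\qquad h=e_{22}.\]
The product formula for the $U_k$ gives $f^2\equiv2$, $h^2\equiv1$, and
\[fh\equiv e_{62}+e_{26},\qquad g^2\equiv2+fh,\qquad gh\equiv e_{53}+e_{35},\qquad fg\equiv e_{71}+e_{17}+gh.\]
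In the expansion of $z^8$ in the $e_{ij}$, the constant term is $14+28\cdot5+70\cdot4+28\cdot5+14=588$, and the coefficient of $e_{8-j,j}$ is $(-1)^j\binom8j$. Hence
\[z^8\equiv588+28fh-8fg-48gh.\]
The Cauchy--Schwarz inequality gives $|\E_X[fh]|\le\sqrt2+o(1)$, and so $\E_X[g^2]\le2+\sqrt2+o(1)$. Two further applications give
\[\limsup_{X\to\infty}\E_X[z^8]\le588+28\sqrt2+(8\sqrt2+48)\sqrt{2+\sqrt2}<738.\]

Let $s_1,s_2$ be the roots of $s^2-\frac{97}5s+62$, which are positive and distinct. Choose $w_1,w_2$ so that $M_k=2(w_1s_1^k+w_2s_2^k)$ satisfies $M_1=2$ and $M_2=10$. The recurrence $M_{k+2}=\frac{97}5M_{k+1}-62M_k$ gives $M_3=70$, $M_4=738$ and $M_0=72/155$. Apply Lemma \ref{l:cms} with weight $w_i$ at each of $\pm\sqrt{s_i}$ and weight $1-M_0$ at $0$. It yields $\ld(z<0)\ge w_1+w_2=36/155$.
\end{proof}

\section{Optimality of the bounds}\label{s:ex}

We finish the proof of Theorem \ref{TA} by showing that the constants in bold are attained. Every finite solvable group is a Galois group over any given number field, by Shafarevich's theorem \cite[\S9.6]{NSW}. Its irreducible representations into $\SL(2,\C)$ then correspond to cuspidal representations with trivial central character \cite{L,Tu}. Densities are computed with the Chebotarev theorem.

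\begin{example}[The first row]
The two-dimensional irreducible representation $\rho$ of the quaternion group $Q_8$ has negative trace only at $-1$, which gives density $1/8$. Let $\chi$ be the nontrivial character of the second factor of $Q_8\times C_2$. By \eqref{eq:twist}, the pair $\rho,\rho\otimes\chi$ gives density $1/16$.

Now let $G=(C_3\times C_3)\rtimes C_4$, with a generator of $C_4$ acting by inversion. The two projections onto $C_3\rtimes C_4\subset\SL(2,\C)$ are irreducible representations. They are twist inequivalent, since their projective kernels differ. Both traces vanish outside $C_3\times C_3\times C_2$. On this subgroup the pair of traces is $\pm(t_1,t_2)$, where $t_1,t_2$ run independently through $2,-1,-1$. The first trace is smaller than the second on $4$ of the $36$ elements of $G$, which gives $1/9$.
\end{example}

\begin{example}[The constants $5/16$ and $1/8$]
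Let $\rho$ be the standard representation of the binary octahedral group, of order $48$, and let $\eta$ be the quadratic character of this group. The trace of $\rho$ is negative on $15$ elements, and $\eta=-1$ on $6$ of them. So $\rho$ gives density $5/16$, and the pair $\rho,\rho\otimes\eta$ gives density $1/8$.
\end{example}

\begin{example}[The constant $1/5$]\label{e:ico}
Take a weight one newform whose Galois representation $\rho$ has projective image $A_5$, such as Buhler's \cite{Bu}. Conjugate it by an automorphism of $\C$ sending $\sqrt5$ to $-\sqrt5$. Let $F$ be the cyclic field cut out by $\det\rho$, and let $\pi_1,\pi_2$ be the base changes to $F$ of the two newforms. They are cuspidal with trivial central characters.

The image $G$ of $\Gal(\overline\Q/F)$ under $\rho$ is the binary icosahedral group, of order $120$. The trace is $0$ on $30$ elements, each of $\pm1$ on $20$, each of $\pm2$ on one, and each of $(\pm1\pm\sqrt5)/2$ on $12$. A character twisting $\pi_1$ into $\pi_2$, or fixing one of their first three symmetric powers, must factor through the perfect group $G$, and so is trivial. Hence $\pi_1,\pi_2$ are twist inequivalent and not solvable polyhedral. We have $a_v(\pi_1)<a_v(\pi_2)$ exactly when $a_v(\pi_1)=(\pm1-\sqrt5)/2$. This has density $24/120=1/5$.
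\end{example}

\begin{remark}\label{r:limit}
In Example \ref{e:ico}, $a_v(\pi_1)<0$ with density $3/8$, and $a_v(\pi_1)<a_v(\pi_1\otimes\chi)$ with density $3/16$ for every quadratic $\chi$. The optimal values of the two non-bold entries of Theorem \ref{TA} therefore lie in $[\frac13,\frac38]$ and $[\frac16,\frac3{16}]$.

The measure \eqref{eq:gauss} shares its first nine moments with the Sato--Tate measure, is supported in $[-2,2]$, and gives mass exactly $1/3$ to the negative numbers. So these moments cannot yield more than $1/3$, or $1/6$ for a quadratic twist, even in combination with the Ramanujan bound. If $a_v(\pi)$ has the first twelve Sato--Tate moments, then Lemma \ref{l:cms} does give $3/8$, using the nodes $2\cos\theta_j$ and weights $\frac14\sin^2\theta_j$, where $\theta_j=j\pi/8$ and $1\le j\le7$.
\end{remark}

\end{document}
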